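\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\lra{\longrightarrow}
\def\wt#1{\widetilde{#1}}
\def\ov#1{\overline{#1}}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cM{\mathcal M}
\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\fb{\mathfrak b}\def\ff{\mathfrak f}
\def\de{\delta}\def\ep{\epsilon}\def\ga{\gamma}\def\om{\omega}\def\si{\sigma}
\def\La{\Lambda}\def\Si{\Sigma}
\begin{document}

\title{The Integer Cohomology Rings of the Deligne-Mumford\\ Moduli Spaces of Real Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
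\maketitle

\begin{abstract}
\noindent
Chen, Georgieva, and Zinger found generators and relations for the rational cohomology ring of the moduli space of stable real rational curves with $\ell$ conjugate pairs of marked points. We find generators and relations for the entire integer cohomology ring, including all products involving torsion, and allow any number $k$ of real marked points. The torsion corrects the known rational relations and contributes generators, indexed by trees, in arbitrarily high degrees. We also present the mod~2 ring and obtain the cohomology ring with coefficients in any commutative ring. Finally, we show that the rational presentation for $k=0$ lifts to differential forms, i.e.~that the moduli space is formal, if and only if $\ell\le3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Deligne-Mumford space $\ov\cM_n$ of stable rational curves with $n=k+2\ell\ge3$ marked points has a real form $\R\ov\cM_{k,\ell}$ parametrizing real curves with $k$ real marked points and $\ell$ conjugate pairs. It is a closed manifold of dimension $n-3$. Keel~\cite{Keel} presented the ring $H^*(\ov\cM_n;\Z)$ in terms of the boundary divisors. Real analogues with rational coefficients were obtained by Etingof, Henriques, Kamnitzer, and Rains~\cite{EHKR} for $\ell=0$ and by Chen, Georgieva, and Zinger \cite[Theorem~2.2]{CGZ} for $k=0$. The latter authors propose extending their theorem to integer coefficients and to real marked points. The ring $H^*(\R\ov\cM_{0,\ell};\Z)$ with $\ell\ge4$ and the ring $H^*(\R\ov\cM_{k,\ell};\Q)$ with $k,\ell\ge1$ are both listed as open problems in~\cite{Zinger}.

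We carry out both extensions at once. For all $k$ and $\ell$,
\begin{enumerate}[label=(ZDM\arabic*),leftmargin=*]
\item the ring $H^*(\R\ov\cM_{k,\ell};\Z)$ is generated by the co-oriented boundary hypersurfaces and divisors, by pullbacks from the circles $\R\ov\cM_{4,0}$ and $\R\ov\cM_{2,1}$, and by the Bocksteins of the strata of curves all of whose components are real;
\item the explicit relations \ref{Z1}--\ref{Z6} in Section~\ref{Z_subs} imply all others;
\end{enumerate}
see Theorem~\ref{Z_thm}. Theorem~\ref{Z2_thm} presents the mod~2 ring, and Corollary~\ref{R_crl} treats arbitrary coefficient rings.

The answer differs from the rational one in three ways. The relation of Georgieva and Zinger~\cite{GZ} and the quadratic relations of~\cite{EHKR} acquire torsion terms. The degrees of the necessary generators grow with~$\ell$. The disjointness relations and those pulled back from four-pointed curves no longer suffice, even for $k=0$ and mod~2 coefficients. The last two points are shown in Remarks~\ref{gen_rmk} and~\ref{rel_rmk}. Our presentation is not a minimal one.

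Since $\ov\cM_n$ is a compact K\"ahler manifold, Keel's ring also determines its rational homotopy type. The real space $\R\ov\cM_{k,0}$ is not formal for $k\ge6$; see \cite{EHKR,KW}. Theorem~\ref{formal_thm} settles this question for the spaces of~\cite{CGZ}: $\R\ov\cM_{0,\ell}$ is formal precisely when $\ell\le3$. We do not address formality when $k,\ell\ge1$.

For $\ell=0$, the mod~2 ring, the torsion subgroup, and the integer ring modulo torsion are known from \cite{Krasnov,EHKR,Rains}; these results start our induction. For general $(k,\ell)$, Ceyhan~\cite{Ceyhan} described the homology groups by a complex of strata. For $k\ge1$, Kharlamov and R\u{a}sdeaconu~\cite{KR} proved that the real structure is Kalinin effective and Galois maximal. This identifies the mod~2 ring with a subquotient of Keel's ring, without giving its relations. Zinger~\cite{Zinger} anticipated that the torsion generators should correspond to trees.

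As in~\cite{CGZ}, we add one conjugate pair at a time and compare a topological recursion with an algebraic one. The topological recursion, Proposition~\ref{dec_prp}, extends \cite[Proposition~4.8]{CGZ} to integer coefficients and all~$k$. We prove it by computing the cohomology of the fibers of the forgetful morphism, rather than by factoring this morphism into blowups. Some of the resulting torsion groups appear in Table~\ref{tor_tbl}. The algebraic recursion is organized by strata, following Kontsevich and Manin~\cite{KM}. The form of the relations between the Bockstein classes is borrowed from the descriptions of $H^*(BO(n);\Z)$ by Brown~\cite{Brown} and Feshbach~\cite{Feshbach}.

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c||}
\hline\hline
$\ell$&3&4&5\\ \hline
$t_2,\ldots,t_{2\ell-4}$&1&4,\,3,\,4&11,\,25,\,85,\,25,\,11\\
\hline\hline
\end{tabular}
\caption{The torsion subgroup of $H^p(\R\ov\cM_{0,\ell};\Z)$ is $\Z_2^{\,t_p}$.}
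\label{tor_tbl}
\end{table}

Section~\ref{thm_sec} states the theorems and verifies the relations. Section~\ref{gen_sec} shows that the listed classes generate, and Section~\ref{rel_sec} that the listed relations suffice. Section~\ref{formal_sec} concerns formality.

\section{The cohomology of the real moduli spaces}
\label{thm_sec}

Let $S$ be a finite set with $|S|\ge3$ and with an involution $s\mapsto\bar s$ that has $k$ fixed points, called \textsf{real}, and $\ell$ free orbits. Conjugating a curve and relabeling its marked points by this involution defines a real structure on~$\ov\cM_S$. We denote its fixed locus by $M_S\approx\R\ov\cM_{k,\ell}$. Unions of subsets and elements of~$S$ are written by juxtaposition. We write $\rho$ for the mod~2 reduction and $\beta\colon H^p(\cdot\,;\Z_2)\to H^{p+1}(\cdot\,;\Z)$ for the Bockstein homomorphism.

\subsection{Boundary classes}
\label{bd_subs}

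A \textsf{split} of~$S$ is an unordered partition $\{A,A^c\}$ with $|A|,|A^c|\ge2$; we refer to it by either part. It determines a boundary divisor $\Delta_A\subset\ov\cM_S$. Two splits \textsf{cross} if each part of one meets each part of the other. The symbol $\sum_{P|Q}$ denotes a sum over the splits with $P$ in one part and $Q$ in the other. By~\cite{Keel}, the ring $H^*(\ov\cM_S;\Z)$ is torsion-free and is generated by the classes~$\Delta_A$, subject only to
\begin{equation}\label{Keel_e}
\Delta_A\Delta_{A'}=0~~\text{if $A,A'$ cross},\qquad
\sum_{pq|rs}\Delta_A=\sum_{pr|qs}\Delta_A~~\text{for distinct }p,q,r,s\in S.
\end{equation}

A split that does not cross its conjugate has a part~$A$ of one of three \textsf{types}:
$$\text{(H)}~~\bar A=A,\qquad \text{(E)}~~\bar A=A^c,\qquad
\text{(D)}~~A\cap\bar A=\emptyset,~A\cup\bar A\ne S.$$
A \textsf{label}~$e$ is such a split taken together with its conjugate. Let $Z_e=M_S\cap\Delta_A$. The real structure permutes and conjugates the smoothing parameters of the nodes. Thus, the spaces $Z_e$ are mutually transverse submanifolds, of codimension~1 for types H and~E and codimension~2 for type~D. We denote the dual class of~$Z_e$ by~$x_e$, or by $H_A$, $E_A$, $D_A$ according to the type.

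The class $H_A=H_{A^c}$ has $\Z_2$-coefficients. The other two are integer classes. We co-orient $E_A=E_{\bar A}$ toward the smooth curves with real points. We co-orient $D_A$ by the smoothing parameter of the node~$A$, so that $D_{\bar A}=-D_A$. The restriction of the class $\Delta_A$ to~$M_S$ is
\begin{equation}\label{de_e}
\de_A=\de_{A^c}\equiv\begin{cases}D_A,&\text{if $A$ is of type D};\\
\beta H_A,&\text{if $A$ is of type H};\\
0,&\text{if the split is of type E or crosses its conjugate}.\end{cases}
\end{equation}
Indeed, in types H and~E the line bundle of~$\Delta_A$ restricts to the complexification of a real line bundle with $w_1=x_e$. A divisor whose split crosses its conjugate misses~$M_S$.

For disjoint $P,Q\subset S$ with $|P|,|Q|\ge2$, let
$$\de(P|Q)=\sum_{P|Q}\de_A,\qquad H(P|Q)=\sum_{P|Q}H_A,\qquad E(P|Q)=\sum_{P|Q}E_A,$$
where the last two sums involve only splits of the respective type. Suppose $\{P,Q\}$ is a split of type H or~E of an invariant subset $S'\subset S$, and $\ff\colon M_S\to M_{S'}$ is the forgetful morphism. Then
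\begin{equation}\label{pull_e}
\ff^*H_P=H(P|Q)\qquad\text{or}\qquad \ff^*E_P=E(P|Q),
\end{equation}
respectively. This follows from $\ff^*\Delta_P=\sum_{P|Q}\Delta_A$, because two distinct conjugate splits together contribute a nonnegative factor to the pullback of the real smoothing parameter.

Two labels are \textsf{compatible} if no split of one crosses a split of the other. A \textsf{tree} is a set~$T$ of pairwise compatible labels. Its splits are the edges of a stable $S$-marked tree with an involution; we call the fixed vertices and flags real. With $S_v$ denoting the set of flags at a vertex~$v$, the class $x_T\equiv\prod_{e\in T}x_e$ is dual to the stratum
\begin{equation}\label{strat_e}
Z_T\equiv\bigcap_{e\in T}Z_e\approx\prod_{v=\bar v}M_{S_v}\times\prod_{\{v,\bar v\},\,v\ne\bar v}\ov\cM_{S_v}.
\end{equation}
Let $S_f\subset S$ be the set of marked points lying behind a flag $f\in S_v$. Replacing each $f$ by~$S_f$ turns a split of~$S_v$ into a split of~$S$, which we call a \textsf{split at}~$v$. This preserves the type if $v$ is real and produces type~D otherwise. If $e\notin T$, then either $e$ is incompatible with a label of~$T$ and $x_e|_{Z_T}=0$, or $e$ comes from a split at a vertex and $x_e|_{Z_T}$ is the corresponding boundary class of a factor in~\eqref{strat_e}.

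For distinct real $a,b,c,d$, let $\om_{abcd}\in H^1(M_S;\Z)$ be the pullback of a fixed generator of $H^1(\R\ov\cM_{4,0};\Z)$, as in~\cite{EHKR}. For a non-real~$i$, let $\om^i_{ab}\in H^1(M_S;\Z)$ be the class of the cross ratio
\begin{equation}\label{phi_e}
\phi^i_{ab}=\frac{(z_i-z_a)(z_{\bar i}-z_b)}{(z_i-z_b)(z_{\bar i}-z_a)}\colon M_S\lra S^1\subset\C.
\end{equation}
This map identifies $\R\ov\cM_{2,1}$ with~$S^1$. The indexing of our integer classes obeys the rules
\begin{equation}\label{sign_e}
E_{\bar A}=E_A,\quad D_{\bar A}=-D_A,\quad \om^i_{ba}=\om^{\bar i}_{ab}=-\om^i_{ab},\quad
\om_{abcd}~\text{is alternating}.
\end{equation}
By~\eqref{pull_e},
\begin{equation}\label{rhoom_e}
\rho\,\om_{abcd}=H(ab|cd),\qquad \rho\,\om^i_{ab}=H(ab|i\bar i).
\end{equation}

\subsection{The mod 2 case}

Let $\ov\cP_S$ be the polynomial ring over~$\Z_2$ on the symbols~$x_e$. In this ring, $\de_A$ stands for $H_A^2$ if $A$ is of type~H. We set $H_{\{a\}}=1$ for every real $a\in S$. Let $\ov\cR_S$ be the quotient of~$\ov\cP_S$ by the relations
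\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} $x_ex_{e'}=0$ if $e,e'$ are incompatible;
\item\label{M2} $\de(pq|rs)=\de(pr|qs)$ for distinct $p,q,r,s\in S$;
\item\label{M3} $H(i\bar i|j\bar j)=E(ij|\bar i\bar j)$ for distinct conjugate pairs $i\bar i$ and $j\bar j$;
\item\label{M4} $H_{P_1}H_{P_2}H_{P_3}\big(H(P_1P_2|i\bar i)+H(P_1P_3|i\bar i)+H(P_2P_3|i\bar i)\big)=0$;
\item\label{M5} $H_{P_1}H_{P_2}H_{P_3}H_{P_4}\big(H(P_1P_2|P_3P_4)+H(P_1P_3|P_2P_4)\big)=0$.
\end{enumerate}
Here the $P_m$ are disjoint nonempty invariant subsets of~$S$, and $i\bar i$ in~\ref{M4} is a conjugate pair outside of them. The right-hand side of~\ref{M3} is zero if $k\ge1$.

\begin{thm}\label{Z2_thm}
For all $k,\ell\ge0$ with $k+2\ell\ge3$, the boundary classes define an isomorphism of graded rings
$$\ov\Phi\colon\ov\cR_S\lra H^*\big(\R\ov\cM_{k,\ell};\Z_2\big).$$
\end{thm}

We check now that the relations hold in cohomology. The relation~\ref{M1} expresses disjointness, and \ref{M2} is the restriction of~\eqref{Keel_e}. By~\eqref{pull_e}, \ref{M3} is the pullback of the equality of two points in the circle~$\R\ov\cM_{0,2}$. If all $P_m$ are singletons, \ref{M5} is obtained likewise from~$\R\ov\cM_{4,0}$, while \ref{M4} follows from $\phi^i_{ab}\phi^i_{bc}\phi^i_{ca}=1$ and~\eqref{rhoom_e}. In general, $\prod H_{P_m}$ is dual to a stratum with a vertex~$v$ that has a real flag for each~$P_m$. On this stratum, the sum in parentheses restricts to the pullback of the singleton relation on~$M_{S_v}$ and so vanishes.

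\subsection{The integer case}
\label{Z_subs}

For a set $T$ of labels of type~H, let
$$B_T=\beta(x_T)\in H^{|T|+1}(M_S;\Z).$$
Thus, $B_\emptyset=0$. We write $B_e$ for~$B_{\{e\}}$. Let $\cP_S$ be the graded-commutative ring on the symbols
$$E_A,\quad D_A,\quad \om_{abcd},\quad\om^i_{ab},\quad B_T,$$
subject to~\eqref{sign_e}, $B_\emptyset=0$, and $2B_T=0$. In this ring, $\de_A$ stands for~$B_e$ if $A$ is of type~H with label~$e$.

Every monomial in~$\ov\cP_S$ is uniquely of the form $m\,x_T\prod x_e^{2n_e}$, where $m$ is a monomial in the classes $E_A,D_A$, while $T$ and the last product involve only labels of type~H. Define an additive map
\begin{equation}\label{b_e}
\fb\colon\ov\cP_S\lra\cP_S,\qquad \fb\Big(m\,x_T\prod x_e^{2n_e}\Big)=m\,B_T\prod B_e^{\,n_e}.
\end{equation}
Signs play no role here, since $2B_T=0$. Let $\cR_S$ be the quotient of~$\cP_S$ by the following relations, in which $1,\ldots,6$ stand for arbitrary distinct real elements of~$S$ and $i,j$ are non-real:
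\begin{enumerate}[label=(Z\arabic*),leftmargin=*]
\item\label{Z1} $x_ex_{e'}=0$ for incompatible labels of types E and~D, and $\sum_{e\text{ of type E}}x_e=0$;
\item\label{Z2} $\de(pq|rs)=\de(pr|qs)$ for distinct $p,q,r,s\in S$;
\item\label{Z3} $(\om_{1234})^2=(\om^i_{12})^2=0$, \ $D_A(\om^i_{12}-\om^j_{12})=0$ if $i,j\in A$, and
$$\om_{1234}+\om_{2345}+\om_{3451}+\om_{4512}+\om_{5123}=0,\qquad \om^i_{12}+\om^i_{23}+\om^i_{31}=0;$$
\item\label{Z4} $\om_{1234}\,\om_{1235}=\fb H(123|45)$, \ $\om^i_{12}\,\om^i_{13}=\fb H(123|i\bar i)$, and
$$\om_{1234}\,\om_{4561}+\om_{3456}\,\om_{6123}+\om_{5612}\,\om_{2345}=\fb H(135|246);$$
\item\label{Z5} $\om_{1234}B_T=\fb\big(H(12|34)x_T\big)$, \ $\om^i_{12}B_T=\fb\big(H(12|i\bar i)x_T\big)$, and
$$B_{T'}B_T=\sum_{e\in T'}B_e\,B_{(T'-e)\triangle T}\prod_{e'\in(T'-e)\cap T}B_{e'}\,;$$
\item\label{Z6} $\fb(r\,x_T)=0$ whenever $r$ is the difference of the two sides of one of \ref{M1}--\ref{M5}.
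\end{enumerate}
In \ref{Z5} and~\ref{Z6}, $T$ and $T'$ are any sets of labels of type~H, possibly empty, and $\triangle$ is the symmetric difference. By \ref{Z6} and~\ref{M1}, $B_T=0$ unless $T$ is a tree.

\begin{thm}\label{Z_thm}
For all $k,\ell\ge0$ with $k+2\ell\ge3$, the above classes define an isomorphism of graded rings
$$\Phi\colon\cR_S\lra H^*\big(\R\ov\cM_{k,\ell};\Z\big).$$
\end{thm}

We use the following known facts about the case $\ell=0$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The assignment $\Delta_A\mapsto H_A$ is a ring isomorphism $H^{2*}(\ov\cM_k;\Z_2)\to H^*(\R\ov\cM_{k,0};\Z_2)$; see \cite{Krasnov} and \cite[Theorem~5.6]{EHKR} with its proof.
\item\label{F2} The torsion of $H^*(\R\ov\cM_{k,0};\Z)$ is annihilated by~2. The quotient by the torsion is generated by the classes~$\om_{abcd}$, subject only to their relations in \ref{Z3} and~\ref{Z4} with zero right-hand sides; see \cite[Definition~2.1, Theorems~2.10 and~2.13]{EHKR} and~\cite{Rains}.
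\end{enumerate}

\begin{proof}[Proof that $\Phi$ is well-defined]
The hypersurfaces of type~E form the co-oriented boundary of the set of curves without real points. Along with disjointness, this gives~\ref{Z1}. The relation~\ref{Z2} follows from \eqref{Keel_e} and~\eqref{de_e}. The five-term relation holds by~\ref{F2}, since $H^1$ has no torsion. The rest of~\ref{Z3} holds because the classes~$\om$ come from circles, $\phi^i_{12}=\phi^j_{12}$ on the submanifold dual to~$D_A$, and $\phi^i_{12}\phi^i_{23}\phi^i_{31}=1$.

By~\eqref{pull_e}, it is enough to check the three relations~\ref{Z4} on $\R\ov\cM_{5,0}$, $\R\ov\cM_{3,1}$, and~$\R\ov\cM_{6,0}$. The first two spaces are connected surfaces. Their boundary circles are the real parts of $(-1)$-curves and so are one-sided. Hence $H^2(\cdot\,;\Z)=\Z_2$ is generated by any~$\beta H_A$. In each case, the two cross ratios on the left-hand side define a map to the torus that is generically a bijection. The left-hand side is thus also nonzero.

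Both sides of the third relation are torsion. By~\ref{F2}, they are determined by their mod~2 reductions. By~\ref{F1}, these are determined by their values on the boundary surfaces. The three products on the left correspond to
$$(P,Q)=(23,56),~(12,45),~(34,61),$$
where $P$ and $Q$ are the pairs of points forgotten by the two factors. On the surface dual to $H_{pq}$, a copy of~$\R\ov\cM_{5,0}$, such a product is nonzero exactly when $pq$ meets both $P$ and~$Q$. This happens an odd number of times exactly when $p\equiv q\pmod2$. On the torus dual to~$H_A$ with $|A|=3$, such a product is nonzero exactly when $A$ separates $P$ from~$Q$. This happens twice for the splits $123$, $234$, $345$ and never for the others. The class $H_{135}^2$ takes the same values: it is nonzero on the surfaces with $p\equiv q\pmod2$ by one-sidedness, vanishes on its own torus, and vanishes on all other boundary surfaces by disjointness.

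Finally, $\rho B_T=Sq^1x_T=x_T\sum_{e\in T}x_e$, and $\beta(\rho(g)y)=g\,\beta(y)$ for every integer class~$g$. Thus, $\fb$ represents~$\beta$, and \ref{Z6} holds. The right-hand sides of~\ref{Z5} are $\fb(\rho(g)x_T)$ with $g=\om_{1234},\om^i_{12},B_{T'}$, so \ref{Z5} holds as well.
\end{proof}

If $k=0$, there are no classes~$\om$. Tensoring with~$\Q$ then removes the classes~$B_T$ and leaves the generators of \cite[Theorem~2.2]{CGZ}. The three-term relation of that theorem is \ref{Z2} with $(p,q,r,s)=(i,j,\bar i,\bar m)$. On $\R\ov\cM_{0,3}$, its integer form is
$$D_{ij}-D_{im}-D_{j\bar m}=\beta H_{i\bar i}\,.$$
This identifies the torsion class observed in \cite[Remark~2.3]{CGZ}.

The two theorems determine the cohomology ring with any constant coefficients.

\begin{crl}\label{R_crl}
Let $R$ be a commutative ring with unity and $R[2]=\{r\in R\colon2r=0\}$. The ring $H^*(\R\ov\cM_{k,\ell};R)$ is the quotient of $(\cR_S\otimes R)\oplus(\ov\cR_S\otimes R[2])$ by the identifications $g\otimes r=\rho(g)\otimes r$ for $g\in\cR_S$ and $r\in R[2]$. Tensors are multiplied factorwise, with $\cR_S$ acting on~$\ov\cR_S$ through~$\rho$.
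\end{crl}

\begin{proof}
An element of $R$ or $R[2]$ is a homomorphism from $\Z$ or~$\Z_2$ to~$R$. Changing coefficients thus defines a map from the quotient to $H^*(M_S;R)$, which is multiplicative by the naturality of the cup product. As an additive map, it is natural in the cochain complex. By Corollary~\ref{gen_crl}, this complex is homotopy equivalent to a sum of shifts of $\Z$ and $\Z\xrightarrow{2}\Z$. The map is bijective for both of these.
\end{proof}

\begin{thm}\label{formal_thm}
Let $\ell\ge2$. The manifold $\R\ov\cM_{0,\ell}$ is formal over~$\Q$ if and only if $\ell\le3$.
\end{thm}

\begin{rmk}\label{gen_rmk}
If $3\le m\le\ell/2$, the ring $H^*(\R\ov\cM_{k,\ell};\Z)$ needs a generator in degree $m+1$. Attaching $m$ varying curves from $\R\ov\cM_{1,2}\approx\R\P^2$ to a fixed real curve embeds $(\R\P^2)^m$ into~$\R\ov\cM_{k,\ell}$. Let $T$ consist of one label $i\bar i$ from each attached curve. Their classes restrict to the generators $u_1,\ldots,u_m$ of the mod~2 cohomology. Every integer class of positive degree on $(\R\P^2)^m$ is a Bockstein and so reduces into the ideal $J=(u_1^2,\ldots,u_m^2)$. Decomposable classes therefore reduce into~$J^2$. However, $B_T$ reduces to $u_1\cdots u_m(u_1+\ldots+u_m)\notin J^2$.
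\end{rmk}

\begin{rmk}\label{rel_rmk}
The relations \ref{M1}--\ref{M3} do not imply~\ref{M4}, even if $k=0$. Let $\ell=7$ and $S=P_1P_2P_3i\bar i$, with two pairs in each~$P_m$. Map $\ov\cP_S$ to the quotient of $\Z_2[u_1,\ldots,u_4]$ by the squares of the variables as follows. Send the classes~$H_P$ with $P=P_1,P_2,P_3,P_1P_2$ to $u_1,\ldots,u_4$. Send $H_{j\bar j}$ to the sum of the variables whose set contains~$j$, and all other generators to~0. Then \ref{M1}--\ref{M3} hold, but the left-hand side of~\ref{M4} goes to $u_1u_2u_3u_4\ne0$.
\end{rmk}

\begin{rmk}\label{strata_rmk}
The orientable boundary strata do not span $H^2(\R\ov\cM_{0,4};\Z)$, contrary to a remark in Section~2.2 of the May 2023 version of~\cite{CGZ}. The number of splits of type~H separating $pq$ from~$rs$ is odd if $p,q,r,s$ lie in four different pairs and is even otherwise. By Theorem~\ref{Z_thm}, there is thus a homomorphism $H^2\to\Z_2$ sending every~$B_e$ to~1 and every~$D_A$ to~0. The remaining strata of codimension~2 are not orientable. Each has a factor $\R\P^2$ or~$\R\ov\cM_{2,2}$, and the latter contains a Klein bottle as a regular fiber of its map to~$\R\ov\cM_{2,1}$.
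\end{rmk}

\section{Generation of the cohomology}
\label{gen_sec}

Let $\wt S=Sz\bar z$ be obtained by adding a conjugate pair, and let $\pi\colon M_{\wt S}\to M_S$ be the forgetful morphism. Fix $s_0\in S$, taking it real if $k\ge1$. Every set not of the form~$\wt S$ has
\begin{equation}\label{base_e}
\ell=0\qquad\text{or}\qquad(k,\ell)=(1,1),\,(2,1),\,(0,2).
\end{equation}
In the last three cases, the moduli space is a point or a circle.

\subsection{The fibers of the forgetful morphism}

For $A\subset S$ with $1\le|A|\le|S|-2$, let $\ga_A=\de_{Az}+\de_{Az\bar z}$. This is the pullback to~$M_{\wt S}$ of the class~$\Delta_{Az}$ on the universal curve $\ov\cM_{Sz}$ over~$\ov\cM_S$. By~\eqref{de_e},
\begin{equation}\label{ga_e}
\ga_A=\begin{cases}D_{Az},&\text{if }A\cap\bar A=\emptyset,~A\cup\bar A\ne S;\\
-D_A,&\text{if }\bar A=S-A;\\
\beta H_{Az\bar z},&\text{if }\bar A=A.\end{cases}
\end{equation}

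\begin{lmm}\label{fiber_lmm}
Let $F$ be the fiber of~$\pi$ over a curve~$\Si$. Choose one part of the split of each node of~$\Si$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $F$ is connected, and $H^p(F;\Z)=0$ for $p>2$.
\item $H^2(F;\Z)$ is the direct sum of the cyclic groups generated by the classes~$\ga_A|_F$, where $A$ is $\{s_0\}$ or a chosen part. Such a group has order~2 if $\bar A=A$ and is infinite otherwise.
\item If $k\ge1$, the classes $\om^z_{as_0}$ with $a\ne s_0$ real restrict to a basis of $H^1(F;\Z)$. If $\Si$ has a node~$A$ of type~E, then $E_{Az}$ restricts to a basis. In all other cases, $H^1(F;\Z)=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
The position of~$z$ defines a map $q\colon F\to\Si$. Its fiber over a real marked point or a node of type~H is a circle~$\R\ov\cM_{2,1}$. Its fiber over a node of type~E is a circle~$\R\ov\cM_{0,2}$. All other fibers are points. This gives~(1) and an exact sequence
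$$0\lra H^1(F;\Z)\lra\bigoplus_CH^1(C;\Z)\stackrel{\partial}{\lra}H^2(\Si;\Z)\stackrel{q^*}{\lra}H^2(F;\Z)\lra0,$$
where $C$ runs over these circles. Let $\{\eta_v\}$ be the basis of $H^2(\Si;\Z)$ dual to the components~$\Si_v$. Up to an overall sign, the coefficient of~$\eta_v$ in the image of a generator of $H^1(C;\Z)$ is the number of times that a small loop in~$\Si_v$ around~$q(C)$ winds around~$C$.

Let $z$ approach a real special point of~$\Si_v$ at the angle~$\theta$ to the real locus. By~\eqref{phi_e}, its limit in~$C$ is given by $\phi^z_{ab}=e^{2\sqrt{-1}\,\theta}$. Here $b$ is the node joining the bubble to~$\Si_v$, and $a$ is the other real special point of the bubble. At a node of type~H, the two branches interchange the roles of $a$ and~$b$. At a node of type~E, the limit along a branch does not depend on the direction. Thus, the images under~$\partial$ of suitable generators are
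$$2\eta_v~~\text{for a real marked point on }\Si_v,\qquad
2(\eta_v-\eta_{v'})~~\text{for a node of type H on }\Si_v\cap\Si_{v'},$$
and 0 for a node of type~E.

The class $\Delta_{s_0z}$ restricts to~$\eta_v$, where $s_0\in\Si_v$. For a node $A$ on $\Si_v\cap\Si_{v'}$, the class $\Delta_{Az}$ restricts to $\pm(\eta_v-\eta_{v'})$. These restrictions form a basis of $H^2(\Si;\Z)$, since the dual graph is a tree. The real components and the nodes of type~H form a subtree, which is empty if there is a node of type~E. This gives~(2).

If $k\ge1$, it also follows that restriction to the circles over the real marked points identifies $\ker\partial$ with the lattice of vectors in~$\Z^k$ with sum zero. The class $\om^z_{as_0}$ has degree~1 on the circle over~$a$, degree $-1$ on the circle over~$s_0$, and degree~0 on the circles over the other marked points. If $k=0$, only a circle of type~E contributes to $\ker\partial$, and $E_{Az}$ restricts to the class of a point on it. This gives~(3).
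\end{proof}

\subsection{An integer decomposition}

Let $\cC$ be the following list of pairs $(Z,c)$, where $Z\subset M_S$ and $c$ is an integer class on~$M_{\wt S}$:
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item $(M_S,1)$; also $(M_S,D_{s_0z})$ if $k=0$, and $(M_S,\om^z_{as_0})$ for each real $a\ne s_0$ if $k\ge1$;
\item $(Z_e,E_{Az})$ and $(Z_e,D_A)$ for each label~$e$ of~$S$ of type~E, with part $A\ni s_0$;
\item $(Z_e,D_{Az})$ and $(Z_e,D_{\bar Az})$ for each label~$e$ of~$S$ of type~D, with parts $A$ and~$\bar A$.
\end{enumerate}
Let $\cC'$ consist of $(M_S,H_{s_0z\bar z})$ if $k\ge1$, and of $(Z_e,H_{Az\bar z})$ for each label~$e$ of~$S$ of type~H, with part $A\ni s_0$.

\begin{prp}\label{dec_prp}
There is an isomorphism of graded groups
$$\Psi\colon\bigoplus_{(Z,c)\in\cC}H^{*-|c|}(Z;\Z)\oplus\bigoplus_{(Z,c)\in\cC'}H^{*-2}(Z;\Z_2)\lra H^*(M_{\wt S};\Z).$$
For a class $y$ on~$M_S$, it sends $y|_Z$ to $\pm c\,\pi^*y$ if $(Z,c)\in\cC$ and to $\beta(c\,\pi^*y)$ if $(Z,c)\in\cC'$.
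\end{prp}

\begin{proof}
We work in the derived category of sheaves of abelian groups on~$M_S$. Let $G=\Z$ or~$\Z_2$ be the coefficient group of~$c$. If $Z=M_S$, the class $c$ is a morphism $G_Z[-|c|]\to R\pi_*G$. Otherwise, $c$ is dual to a submanifold $\wt Z\subset\pi^{-1}(Z)$. Pullback and the Gysin map then give a morphism
$$G_Z[-|c|]\lra R\pi_*G_{\wt Z}[-|c|]\lra R\pi_*G.$$
If $G=\Z_2$, we compose with the Bockstein $R\pi_*\Z_2\to R\pi_*\Z[1]$ and shift by~$-1$. The sum of these morphisms is a morphism
$$\bigoplus_{\cC}\Z_Z[-|c|]\oplus\bigoplus_{\cC'}(\Z_2)_Z[-2]\lra R\pi_*\Z.$$
Since $\pi$ is proper, the cohomology of a stalk of the target is $H^*(F;\Z)$. The stalk of a summand at a point of~$Z$ is generated by the global section~1, which is sent to $c|_F$ or~$\beta c|_F$. By~\eqref{ga_e} and Lemma~\ref{fiber_lmm}, the morphism is a quasi-isomorphism. Taking hypercohomology gives~$\Psi$. The last claim is the projection formula.
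\end{proof}

For a space~$Z$, let $r(Z)$ be the total rank of $H^*(Z;\Z)$ and $d(Z)$ the total dimension of $H^*(Z;\Z_2)$. By Proposition~\ref{dec_prp} and the Universal Coefficient Theorem,
\begin{equation}\label{count_e}
r(M_{\wt S})=\sum_{(Z,c)\in\cC}r(Z),\qquad d(M_{\wt S})=(k+2)\,d(M_S)+2\sum_ed(Z_e),
\end{equation}
where $e$ runs over all labels of~$S$.

\begin{crl}\label{gen_crl}
The torsion of $H^*(M_S;\Z)$ is annihilated by~2. The classes $E_A$, $D_A$, and~$\om$ generate the quotient ring by the torsion. The homomorphisms $\ov\Phi$ and~$\Phi$ are surjective.
\end{crl}

\begin{proof}
The cases~\eqref{base_e} follow from \ref{F1} and~\ref{F2} or are immediate. Assume the claims for all sets smaller than~$\wt S$. By~\eqref{strat_e} and the K\"unneth formula, the torsion in the domain of~$\Psi$ is annihilated by~2. The generators for the factors of~$Z_e$ are restrictions of classes on~$M_S$. Restriction from $M_S$ to~$Z_e$ is thus surjective both mod~2 and modulo torsion. The first two claims for~$\wt S$ now follow from Proposition~\ref{dec_prp}.

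Let $I$ be the image of~$\ov\Phi$ for~$\wt S$. Since $c\,\pi^*\beta y=\beta(\rho(c)\pi^*y)$ for $(Z,c)\in\cC$, the same proposition shows that $\beta(I)$ is the entire torsion subgroup. As $\fb$ represents~$\beta$, it follows that $\Phi$ is surjective. The reductions of the generators of~$\cP_{\wt S}$ lie in~$I$, and so $I$ contains $\operatorname{Im}\rho=\ker\beta$. Since also $\beta(I)=\operatorname{Im}\beta$, the homomorphism $\ov\Phi$ is surjective.
\end{proof}

\section{Completeness of the relations}
\label{rel_sec}

Let $\La_S$ be the quotient of~$\cR_S$ by the ideal generated by the classes~$B_T$. It has the generators $E_A$, $D_A$,~$\om$ and the relations \ref{Z1}--\ref{Z4} with every~$B_e$ set to zero. We treat two cases in parallel:
$$\big(\cA_S,\cH(\cdot)\big)=\big(\ov\cR_S,H^*(\cdot\,;\Z_2)\big)\qquad\text{or}\qquad
\big(\cA_S,\cH(\cdot)\big)=\big(\La_S,H^*(\cdot\,;\Z)/\text{torsion}\big).$$
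In the second case, all labels and trees below involve only types E and~D, and $\de_A=0$ for splits of type~H.

\begin{prp}\label{A_prp}
The homomorphism $\cA_S\to\cH(M_S)$ is an isomorphism in both cases.
\end{prp}

The first case is Theorem~\ref{Z2_thm}. We prove this proposition in Sections~\ref{vert_subs} and~\ref{ind_subs} and deduce Theorem~\ref{Z_thm} in Section~\ref{tor_subs}.

\subsection{Relations at a vertex}
\label{vert_subs}

\begin{lmm}\label{loc_lmm}
Let $v$ be a vertex of a tree~$T$. Passing from the splits of~$S_v$ to the splits at~$v$ defines a ring homomorphism to $\cA_S/\operatorname{Ann}(x_T)$ from $\cA_{S_v}$ if $v$ is real, and from $\cH(\ov\cM_{S_v})$ otherwise.
\end{lmm}

\begin{proof}
In the case of~$\La_S$, the real flags at~$v$ are marked points. We keep the classes $\om_{abcd}$ and send $\om^f_{ab}$ to $\om^i_{ab}$ for any $i\in S_f$. By~\ref{Z3}, the choice of~$i$ is irrelevant modulo $\operatorname{Ann}(x_T)$.

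Suppose each part of a split of~$S$ meets at least two of the sets $S_f$ with $f\in S_v$. Then it is a split at~$v$ or crosses an edge of~$T$. In the latter case, its class annihilates~$x_T$. Given a relation for~$S_v$, replace each individual flag~$f$ in it by an element of~$S_f$, using conjugate elements for distinct conjugate flags. Replace each set $P_m$ by $\bigcup_{f\in P_m}S_f$. The result is a relation for~$S$. After multiplication by~$x_T$, its sums agree with the images of the original sums.

The factors in front of \ref{M4} and~\ref{M5} also agree, except when $P_m$ consists of a single flag belonging to an edge. The factor~1 is then replaced by the class of this edge, which is a factor of~$x_T$. Distinct flags give distinct factors. Thus, $x_T$ annihilates the image of each relation involving such sums. The remaining relations are preserved directly.
\end{proof}

We call a label \textsf{exceptional} if $k=2$ and one part of its split consists of the two real elements.

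\begin{lmm}\label{span_lmm}
If $e$ is not exceptional, then $x_e\in\cA_S$ is a polynomial in the other generators. The classes $x_T$ of the trees span~$\ov\cR_S$. Their products with monomials in the classes~$\om$ span~$\La_S$.
\end{lmm}

\begin{proof}
Suppose first that $e$ is of type~H. If both parts contain non-real elements, $x_e$ occurs in a relation~\ref{M3}. If neither does, it occurs in a relation~\ref{M5} with singletons~$P_m$. Otherwise, one part is entirely real and contains some $a,b$, while the other contains a pair~$i\bar i$. If $S$ has a third real element~$c$, then $x_e$ occurs once or three times in \ref{M4} for the singletons $a,b,c$. In all these cases,
\begin{equation}\label{lin_e}
x_e=\sum x_{e'}\qquad\text{with}~~e'\ne e.
\end{equation}
In the remaining case, $e$ is exceptional. The relation $\de(ab|i\bar i)=\de(ai|b\bar i)$ then reads
\begin{equation}\label{sq_e}
x_e^2=\sum x_{e'}^2\qquad\text{with $e'$ of type H and not exceptional}.
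\end{equation}

For the spanning claims, it is enough to express $x_Tx_e$ with $e\in T$ through classes of trees. If $e$ is of type~H, contracting it gives a real vertex~$v$ of $T-e$. By Lemma~\ref{loc_lmm}, we can apply \eqref{lin_e} or~\eqref{sq_e} for~$S_v$ to $x_{T-e}x_e^2$. The first identity gives a sum of classes of trees. The second reduces the problem to the first.

The sum of all classes of type~E is zero. In $\ov\cR_S$, this is the sum of the relations~\ref{M3} for $j$ and~$\bar j$. Distinct labels of type~E are incompatible, and so $x_e^2=0$ for this type.

If $e$ is of type~D, take one of its two edges in~$T$. Choose $p,q$ behind two other flags at one end of this edge and $r,s$ behind two other flags at the other end. No other edge of~$T$ occurs in $\de(pq|rs)=\de(pr|qs)$. Thus, $x_e$ is a combination of classes $\de_A$ whose labels are not in~$T$. Each $x_T\de_A$ is zero, is the class of a tree up to sign, or is covered by the case of type~H. Taking $T=\{e\}$ gives the first claim for type~D as well.
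\end{proof}

\begin{lmm}\label{ann_lmm}
Assume Proposition~\ref{A_prp} for all sets smaller than~$S$. If $e$ is not exceptional and $y\in\cA_S$ restricts to zero in~$\cH(Z_e)$, then $x_ey=0$ in~$\cA_S$.
\end{lmm}

\begin{proof}
By the assumption, \eqref{strat_e}, and Lemma~\ref{loc_lmm}, there is a ring homomorphism $\cH(Z_e)\to\cA_S/\operatorname{Ann}(x_e)$. Its composition with the restriction $\cA_S\to\cH(Z_e)$ agrees with the quotient map on every generator other than~$x_e$. By Lemma~\ref{span_lmm}, it is the quotient map.
\end{proof}

\subsection{Adding a conjugate pair}
\label{ind_subs}

We prove Proposition~\ref{A_prp} by induction on~$|S|$. For $\ell=0$, it follows from \ref{F1} and~\ref{F2}, since \ref{M1} and~\ref{M5} include Keel's relations. For $(k,\ell)=(1,1)$, there are no generators. For $(2,1)$, there is one generator, and its square is zero by \ref{M2} or~\ref{Z3}. For $(0,2)$, the generators agree up to sign by \ref{M3} or~\ref{Z1}, and their products vanish by incompatibility. It remains to treat a set $\wt S=Sz\bar z$, assuming the claim for all smaller sets.

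The pullback by~$\pi$ sends each~$\om$ to the class with the same name and satisfies
\begin{equation}\label{lift_e}
\pi^*H_A=H_A+H_{Az\bar z},\qquad \pi^*E_A=E_{Az}+E_{A\bar z},\qquad \pi^*D_A=D_A+D_{Az}+D_{A\bar z}.
\end{equation}
We call the summands the \textsf{lifts} of the label. These formulas define a ring homomorphism $\pi^*\colon\cA_S\to\cA_{\wt S}$, as we now check. Lifts of incompatible labels are incompatible. By~\eqref{de_e},
$$\pi^*\de_A=\de_A+\de_{Az}+\de_{A\bar z}+\de_{Az\bar z}$$
for every split~$A$; in type~E, the right-hand side is $D_A+D_{\bar A}=0$. Thus, $\pi^*$ preserves the sums $\de(P|Q)$, $H(P|Q)$, and~$E(P|Q)$. This covers all relations other than \ref{M4} and~\ref{M5}. By~\ref{M1}, the image of either of these is the sum of the same relation for~$\wt S$ and of those obtained by replacing one $P_m$ with $|P_m|\ge2$ by~$P_mz\bar z$.

Let $N\subset\cA_{\wt S}$ be the $\cA_S$-submodule with the following generators. In the case of~$\La$, we take the classes~$c$ in the list~$\cC$. In the case of~$\ov\cR$, we take
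\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item the $k+2$ classes $1$, $\ga_{s_0}$, and $H_{az\bar z}$ with $a$ real;
\item the two classes in~$\cC$ for each label of type E or~D;
\item the two classes $H_{Az\bar z}$ and $H_AH_{Az\bar z}$ for each label of type~H, with part $A\ni s_0$.
\end{enumerate}
In both cases, $N$ contains all lifts of all labels, as well as~$\ga_{s_0}$; the latter is zero in~$\La_{\wt S}$ if $k\ge1$.

Each generator associated with a label~$e$ is a multiple of a class~$x_{\wt e}$ such that $\pi(Z_{\wt e})\subset Z_e$. The label $\wt e$ is not exceptional, by the choice $A\ni s_0$. By Lemma~\ref{ann_lmm} for~$\wt S$, such a generator is annihilated by the kernel of $\cA_S\to\cH(Z_e)$. By~\eqref{count_e}, $N$ is therefore additively generated by $d(M_{\wt S})$ elements in the case of~$\ov\cR$ and by $r(M_{\wt S})$ elements in the case of~$\La$. The homomorphism $\cA_{\wt S}\to\cH(M_{\wt S})$ is surjective by Corollary~\ref{gen_crl}. The next lemma thus completes the proof of Proposition~\ref{A_prp}.

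\begin{lmm}\label{N_lmm}
$N=\cA_{\wt S}$.
\end{lmm}

\begin{proof}
In the case of~$\La$, every class~$\om$ is a pullback or a combination of the classes~$\om^z_{as_0}$. The products of the latter vanish, and $D_{Az}\om^z_{as_0}=D_{Az}\om^i_{as_0}$ for $i\in A$. Thus, $N$ is closed under multiplication by all~$\om$. By Lemma~\ref{span_lmm}, it is enough in both cases to show that $N$ contains the class of every tree of~$\wt S$.

We sort these trees by the vertices that become unstable when $z$ and~$\bar z$ are removed. Each is obtained from a tree~$T$ of~$S$ in one of five ways:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $z$ is placed on a vertex~$v$ and $\bar z$ on~$\bar v$; we denote the resulting class by~$x_{T,v}$;
\item $z,\bar z$ are placed on a new vertex inserted in a real leg or in an edge of type H or~E;
\item $z,\bar z$ are placed on a new trivalent vertex attached to a real vertex;
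\item $z$ is placed on a new trivalent vertex inserted in a non-real flag~$f$, and $\bar z$ likewise in~$\bar f$;
\item the label $z\bar z$ is added to a tree of the form~(b).
\end{enumerate}
The forms (c) and~(e) occur only in the case of~$\ov\cR$.

\emph{Form (a).} The compatible choices of one lift for each label of~$T$ correspond to the vertices of~$T$. Thus, $\pi^*x_T=\sum_vx_{T,v}$, with the signs of the~$x_{T,v}$ fixed by~\eqref{lift_e}. Given an edge with label~$e$, the product of $\pi^*x_{T-e}$ with a suitable lift of~$e$ is the sum of the~$x_{T,v}$ over one side of this edge. The total sum and the sums over both sides of every edge therefore lie in~$N$. Subtracting the sums over the branches at~$v$ from the total gives $x_{T,v}\in N$.

\emph{Form (b).} Up to sign, these classes are $H_{az\bar z}\,\pi^*x_T$, \ $H_AH_{Az\bar z}\,\pi^*x_{T-e}$, and $D_A\,\pi^*x_{T-e}$. Indeed, only one lift of each remaining label is compatible with the first factor. They lie in~$N$.

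\emph{Form (c).} Let $v$ be real. If it has a non-real flag, apply \ref{M3} to the corresponding pair and~$z\bar z$. Otherwise, apply \ref{M4} to three real flags and~$z\bar z$. By Lemma~\ref{loc_lmm}, either relation gives
\begin{equation}\label{circ_e}
x_{T,v}\Big(H_{z\bar z}+\sum_{f\in S_v\text{ real}}H_{S_fz\bar z}+\lambda\Big)=0,
\end{equation}
where $\lambda$ is a sum of lifts of labels at~$v$. The first term is the class of the form~(c). The others are of the forms (b) and~(a).

\emph{Forms (d) and (e).} For any vertex~$v$ of~$T$ and $f\in S_v$, let $\si_f=x_{T,v}\,\ga_{S_f}$. If $f$ is not real, $\si_f$ is the class of the form~(d) up to sign. If $f$ is real, $\si_f=0$ in the case of~$\La$ and $\si_f=x_{T,v}H_{S_fz\bar z}^2$ in the case of~$\ov\cR$. In the latter case, multiply~\eqref{circ_e} by~$H_{S_fz\bar z}$. The terms from the other real flags vanish by~\ref{M1}, and the terms from~$\lambda$ are zero or of the form~(b). Thus, $\si_f$ is congruent modulo~$N$ to the class of the form~(e) at the edge or leg containing~$f$.

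It follows that $\si_f\equiv\pm\si_{f'}$ modulo~$N$ for the two flags $f,f'$ of an edge of type H or~D, since both determine the same tree. For an edge~$A$ of type~E, we have $D_AE_{Az}=-D_AE_{A\bar z}$, because the classes of type~E sum to zero. In~$\ov\cR_{\wt S}$, both sides equal $D_AH_{z\bar z}$, by \ref{M3} for~$z$ and an element of~$A$. Multiplying by $\pi^*x_{T-e}$ shows that the two classes of the form~(d) and the class of the form~(e) at this edge agree up to sign.

Next, let $f,g$ be distinct flags at the same vertex~$v$. Choose $p\in S_f$, $q\in S_g$, and $r$ behind a third flag. The relation $\de(zp|qr)=\de(zq|pr)$ reads
$$\sum_{p\in A\subset S-qr}\ga_A=\sum_{q\in A\subset S-pr}\ga_A.$$
After multiplication by~$x_{T,v}$, only the terms with $A=S_f$, $A=S_g$, or $A$ a part of a split at~$v$ survive. The terms of the last kind lie in~$N$:
\begin{enumerate}[label=$\bullet$,leftmargin=*]
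\item if the split crosses its conjugate, $\ga_A=0$;
\item in type~D, $\ga_A$ is a sum of lifts, and these give classes of the form~(a) or zero;
\item in type~E, $\ga_A=-D_A$ gives a class of the form~(b);
\item in type~H, $\ga_A=0$ in the case of~$\La$, while $\ga_A=H_{Az\bar z}\,\pi^*H_A+H_AH_{Az\bar z}$ in the case of~$\ov\cR$; this gives an $\cA_S$-multiple of a class of the form~(a) plus a class of the form~(b).
\end{enumerate}
Thus, $\si_f\equiv\si_g$ modulo~$N$. Since the tree is connected, all classes~$\si_f$ agree up to sign modulo~$N$. For the leg~$s_0$, $\si_f=\ga_{s_0}\pi^*x_T\in N$. All classes of the forms (d) and~(e) therefore lie in~$N$.
\end{proof}

\subsection{The torsion}
\label{tor_subs}

\begin{proof}[Proof of Theorem~\ref{Z_thm}]
By Corollary~\ref{gen_crl}, it remains to show that $\Phi$ is injective. Let $\cP'\subset\ov\cP_S$ be the subring generated by the classes $E_A$, $D_A$, and~$H_A^2$. The monomials~$x_T$, with $T$ a set of labels of type~H, generate $\ov\cP_S$ as a $\cP'$-module. By~\eqref{b_e}, $\fb$ turns multiplication by a generator of~$\cP'$ into multiplication by the corresponding $E_A$, $D_A$, or~$B_e$. By~\ref{Z6}, $\fb$ thus descends to an additive map $\fb\colon\ov\cR_S\to\cR_S$. We identify $\ov\cR_S$ with $H^*(M_S;\Z_2)$ by Theorem~\ref{Z2_thm}, so that $\Phi\fb=\beta$.

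We claim that
\begin{equation}\label{mod_e}
g\,\fb(y)=\fb\big(\rho\Phi(g)\,y\big)\qquad\text{for all}~~g\in\cR_S,~y\in\ov\cR_S.
\end{equation}
For $g=E_A,D_A$, this holds by~\eqref{b_e}. For the other generators, it holds for $y=x_T$ by~\ref{Z5} and then for all~$y$ by the previous paragraph. The elements~$g$ satisfying~\eqref{mod_e} for all~$y$ form a subring, which proves the claim.

By~\eqref{mod_e}, the image of~$\fb$ is an ideal. It is thus the ideal generated by the classes~$B_T$. Taking $y=1$ in~\eqref{mod_e} gives $\fb\rho\Phi=0$.

Suppose $\Phi(x)=0$. By Proposition~\ref{A_prp}, $x$ vanishes in~$\La_S$, and so $x=\fb(y)$ for some~$y$. Then $\beta y=0$, so $y$ is the reduction of an integer class. Since $\Phi$ is surjective, $y=\rho\Phi(g)$ for some~$g$. Hence $x=\fb\rho\Phi(g)=0$.
\end{proof}

\section{Formality}
\label{formal_sec}

A connected space~$X$ is \textsf{formal} if there is a homomorphism from its Sullivan minimal model to $(H^*(X;\Q),0)$ inducing the identity on cohomology. If $Y$ is a retract of such a space, composing this homomorphism with a model of the retraction and with the restriction to $H^*(Y;\Q)$ shows that $Y$ is formal.

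We use the following consequence of the tangent cone theorem of Dimca, Papadima, and Suciu; see~\cite{DPS} for degree~1 and \cite{DP,Suciu} for all degrees. If $X$ is a formal connected finite CW complex, then for each~$p$ the \textsf{resonance variety}
$$\big\{\alpha\in H^1(X;\C)\colon~H^{p-1}(X;\C)\stackrel{\alpha}{\lra}H^p(X;\C)\stackrel{\alpha}{\lra}H^{p+1}(X;\C)~\text{is not exact}\big\}$$
is a finite union of linear subspaces.

\begin{proof}[Proof of Theorem~\ref{formal_thm}]
The spaces $\R\ov\cM_{0,\ell}$ are orientable, with Betti numbers $1,3,3,1$ for $\ell=3$ and $1,7,20,20,7,1$ for $\ell=4$; see~\cite{CGZ}. The circle $\R\ov\cM_{0,2}$ is formal. In $\R\ov\cM_{0,3}$, any three of the four hypersurfaces of type~E are disjoint spheres with linearly independent classes. This manifold is thus the connected sum of three copies of $S^1\times S^2$ and a rational homology sphere. Collapsing the last summand is a rational homology equivalence to a connected sum of formal manifolds, which is formal.

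The forgetful morphism $\R\ov\cM_{0,\ell+1}\to\R\ov\cM_{0,\ell}$ has a section, with image dual to~$D_{s_0z}$. It is therefore enough to show that $M=\R\ov\cM_{0,4}$ is not formal. Since $H^1(M;\C)$ is spanned by classes of type~E, all products in it vanish. The resonance variety for $p=2$ is thus the set of $\alpha$ for which the form
$$q_\alpha(y,y')=\int_M\alpha\,y\,y',\qquad y,y'\in H^2(M;\C),$$
is degenerate.

Denote the pairs by $1\bar1,\ldots,4\bar4$. The labels of type~E correspond to the eight vectors $\ep\in\{\pm1\}^4$ with $\ep_1=1$. The part $A_\ep$ contains $i$ if $\ep_i=1$ and $\bar i$ otherwise. The hypersurface $Z_\ep\approx\ov\cM_5$ is the blowup of~$\C\P^2$ at four points. Its exceptional curves are the~$\Delta_A$ with $A\subset A_\ep$ and $|A|=3$. For any distinct $p,q\in A_\ep$, the class of a line is $h=\sum_{p,q\in A\subsetneq A_\ep}\Delta_A$. The class $D_A$ restricts to $\Delta_A$ if $A\subset A_\ep$, to $-\Delta_{\bar A}$ if $\bar A\subset A_\ep$, and to zero otherwise.

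For each $i=1,\ldots,4$, choose $j\ne i$, and let $y_i$ be the sum of the~$D_A$ such that $A$ contains $i$ and one of $j,\bar j$. Then $y_i|_{Z_\ep}=\ep_ih$. Consider the 20 classes consisting of $y_1,\ldots,y_4$ and one $D_A$ for each of the 16 labels of type~D with $|A|=3$. Write $\alpha=\sum\pm c_\ep E_{A_\ep}$, with the signs chosen so that $q_\alpha=\sum c_\ep\int_{Z_\ep}$ for the complex orientations.

The matrix of~$q_\alpha$ on these classes is block diagonal. Each $D_A$ contributes a $1\times1$ block $-c_\ep-c_{\ep'}$, where $\ep,\ep'$ are the two labels compatible with it. The classes~$y_i$ contribute the block
$$G=(G_{ij}),\qquad G_{ij}=\sum_\ep\ep_i\ep_jc_\ep.$$
Its diagonal entries are equal. The seven linear forms $G_{11}$ and $G_{ij}$ with $i<j$ are independent, as they are given by distinct characters. On the subspace $G_{14}=G_{23}=G_{24}=G_{34}=0$,
$$\det G=G_{11}^2\big(G_{11}^2-G_{12}^2-G_{13}^2\big).$$
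Thus, $\det G$ is nonzero and is not a product of linear forms. The 20 classes therefore form a basis of $H^2(M;\C)$, and $\det q_\alpha$ is a nonzero polynomial with a nonlinear irreducible factor. Its zero set is not a finite union of linear subspaces, so $M$ is not formal.
\end{proof}

\end{document}
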